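\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LK}{\mathcal L_K}
\newcommand{\cH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\title{The spectrum of multitype birth-and-death processes:\\ large population limit and optimal rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study density-dependent birth-and-death processes with any number of types and a large carrying capacity $K$. No reversibility is assumed. The recurrent set of the limiting differential equation may be any finite union of hyperbolic equilibria and periodic orbits, stable or not, in the interior of the orthant or on its invariant faces. We prove that the spectrum of the generator, killed at extinction or not, converges with algebraic multiplicities to an explicit union of local spectra, one for each orbit. This gives the limit of the spectral gap. For smooth rates we obtain expansions to all orders and the optimal rate of convergence. For one type this rate is $1/K$. These results extend and sharpen a theorem of Chazottes, Collet and M\'el\'eard, which treats one type and one positive equilibrium and gives no rate.
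\end{abstract}

\tableofcontents

\section{Introduction, heuristics, and main results}

\subsection{The context}

Let $(X^K_t)_{t\ge0}$ be a Markov process on $\Z_+^N$ counting the individuals of $N$ interacting types. It jumps from $n$ to $n+\ell$ at rate $K\beta_\ell(n/K)$, where $\ell$ runs over a finite set $\mathcal J$ of events (births, deaths, changes of type, predation). Its generator is
\[
L_Kf(n)=K\sum_{\ell\in\mathcal J}\beta_\ell(n/K)\big(f(n+\ell)-f(n)\big).
\]
On bounded time intervals, $X^K/K$ follows for large $K$ the equation
\begin{equation}\label{ode}
\dot x=F(x):=\sum_\ell \ell\,\beta_\ell(x).
\end{equation}

Suppose that $N=1$, with birth rate $b=\beta_1$ and death rate $d=\beta_{-1}$, that $0$ is repelling, and that $F$ has a single positive zero $x_*$, which is attracting. Under monotonicity and growth conditions, Chazottes, Collet and M\'el\'eard \cite{CCM23} proved that the eigenvalues of $-L_K$, killed at $0$, converge to the points of $F'(0)\Z_{>0}\cup|F'(x_*)|\Z_+$. The lowest eigenvalue is exponentially small \cite{CCM16}. Zhou \cite{Zhou} recently found the limit of the spectral gap for one type with two positive equilibria. These works rely on self-adjointness, which usually fails when $N\ge2$. For several types and a globally attracting equilibrium, the gap is at least $c/\log K$ by \cite{CCM19}. We know of no result identifying the limit of the spectrum when $N\ge2$.

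We determine this limit for every $N$ and for dynamics of Morse--Smale type, together with the speed of convergence. Several ideas come from semiclassical analysis. Reduction to local models is the principle of the harmonic approximation \cite{Simon,HS}; see \cite{KR} for lattices and \cite{HSS} for a non-self-adjoint case. For diffusions, the small noise spectrum converges to the Pollicott--Ruelle resonances of Anosov flows \cite{DZ} and of gradient flows \cite{DR1}. For orbits in the interior of the orthant, our local spectra are those predicted for diffusions by Gaspard \cite{Gaspard}; compare the resonances computed in \cite{DR2}. Conjugation by the exponential of a Lyapunov function was used in \cite{HK} to study the principal eigenfunction of a diffusion.

\subsection{Notations and definition of the spectrum}

We write $\Z_+=\{0,1,\dots\}$, $\beta=\sum_\ell\beta_\ell$, $s^z=\prod_i s_i^{z_i}$ and $\ell^2=\ell^2(\Z_+^N)$. The finitely supported sequences form the space $c_{00}$. Inequalities between vectors are componentwise, and those between symmetric matrices are in the sense of quadratic forms. Constants $c,C>0$ do not depend on $K$.

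Without a reversible measure there is no preferred Hilbert space, so we define the spectrum through the Green function
\[
g_K(\lambda;n,n')=\int_0^\infty e^{-\lambda t}\,\mathbb P_n(X^K_t=n')\,dt .
\]
For large $K$ it extends meromorphically to $\lambda\in\mathbb C$. We call $\rho$ an \emph{eigenvalue of $-L_K$ of multiplicity $m\ge1$} if the matrix of residues at $\lambda=-\rho$ has rank $m$. These are the usual eigenvalues and algebraic multiplicities in any weighted $\ell^2$ space where $g_K$ is the matrix of a compact resolvent. Proposition \ref{form} provides such a space, which contains $\ell^\infty$.

If $F(0)=0$, the origin is absorbing, and the \emph{killed} process is obtained by restricting to $n,n'\neq0$. This removes exactly one copy of the eigenvalue $0$. In the setting of \cite{CCM23} it gives the spectrum studied there. Both facts are checked in Section \ref{sec:form}.

\subsection{Heuristics}

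Low eigenvalues should come from the places where \eqref{ode} is recurrent. Let $\gamma$ be an equilibrium or a periodic orbit. Since $F_i\ge-Cx_i$ locally, the set $I$ of types present is constant along $\gamma$. Let $Z$ be its complement.

If $\gamma$ has least period $T>0$, we parametrize it by the time $\theta\in\T=\R/T\Z$ and put $\omega=2\pi/T$ and $r=|I|-1$. Its normal bundle is trivial, so there are smooth matrices $\Xi(\theta):\R^r\to\R^I$ with $|\det(\dot\gamma_I,\Xi)|=1$. If $\gamma$ is an equilibrium, $\T$ is a point of mass one, derivatives in $\theta$ are zero, $r=|I|$ and $\Xi=\mathrm{Id}$. In both cases
\[
x_I=\gamma_I(\theta)+\Xi(\theta)Y
\]
defines coordinates $\theta(x_I),Y(x_I)$ near $\gamma$. On the face $x_Z=0$, equation \eqref{ode} gives $\dot Y=A(\theta)Y+o(|Y|)$ for some matrix $A(\theta)$.

Types that are present fluctuate at scale $\sqrt K$, while absent types are counted one by one. In the variables $y=\sqrt K\,Y$ and $z=n_Z$, the formal limit of $L_K$ is
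\begin{equation}\label{Lgamma}
L_\gamma g=\partial_\theta g+Ay\cdot\nabla_yg+\tfrac12\tr(\Sigma\nabla_y^2g)
+\sum_{i\in Z}\sum_{\ell_Z\ne0}c_{i\ell}\,z_i\big(g(z+\ell_Z)-g(z)\big).
\end{equation}
Here $\Sigma(\theta)=\sum_\ell\beta_\ell\,(DY\ell_I)(DY\ell_I)^{\mathsf T}$ and $c_{i\ell}(\theta)=\partial_i\beta_\ell$ are evaluated at $\gamma(\theta)$. This operator describes an Ornstein--Uhlenbeck process and a multitype branching process in a periodic environment. Put
\[
\Psi_i(\theta,s)=\sum_{\ell_Z\neq0}c_{i\ell}(\theta)\,s_i\,(s^{\ell_Z}-1),\qquad i\in Z.
\]
The vector $q(\theta)$ of extinction probabilities of the branching process is the smallest nonnegative solution on $\T$ of $\dot q+\Psi(\theta,q)=0$.

The \emph{exponents} of a linear system over $\T$ are its Floquet exponents, chosen once and for all modulo $\mathrm i\omega$, or its eigenvalues if $\T$ is a point. Let $\alpha_1,\dots,\alpha_r$ be the exponents of $\dot y=Ay$. For $j\le r$ let $\sigma_j=\pm\alpha_j$, with the sign that makes $\re\sigma_j>0$. Let $\sigma_{r+1},\dots,\sigma_{r+|Z|}$ be the exponents of
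\begin{equation}\label{lin}
\dot\xi=-D_s\Psi(\theta,q(\theta))\,\xi .
\end{equation}
We will see that they also have positive real parts. The spectrum of $-L_\gamma$ will turn out to be
\[
S_\gamma=\Big\{\rho_\gamma+\sum_{j\ge1}k_j\sigma_j+\mathrm i k_0\omega:\ k_j\in\Z_+,\ k_0\in\Z\Big\},
\qquad \rho_\gamma=\sum_{\re\alpha_j>0}\re\alpha_j ,
\]
where $k_0$ is omitted for an equilibrium. The multiplicity of a point of $S_\gamma$ is its number of representations.

\subsection{Main results}

The assumptions of Section \ref{sec:ass} are in force throughout. Let $\Gamma$ be the finite set of equilibria and periodic orbits, and let $S=\bigcup_{\gamma\in\Gamma}S_\gamma$, with multiplicities added. Let $\eta_j$ be the smallest $a$ such that at least $j+1$ points of $S$ have real part at most $a$. We list the eigenvalues $\rho_0^{(K)},\rho_1^{(K)},\dots$ of $-L_K$ with multiplicity, by nondecreasing real part.

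\begin{theorem}[Convergence of the spectrum]\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] Let $O\subset\mathbb C$ be a bounded open set with $\partial O\cap S=\emptyset$. For large $K$, it contains as many eigenvalues of $-L_K$ as points of $S$, counting multiplicities.
\item[(ii)] For every $j$, $\re\rho_j^{(K)}\to\eta_j$ as $K\to\infty$.
\end{enumerate}
The same holds for the killed process, with one copy of $0$ removed from $S$.
\end{theorem}

\begin{theorem}[Expansions and optimal rate]\label{rate}
Suppose that the rates are $C^{2k+1}$ near the equilibria, with $k\ge1$. Let $\rho\in S$ have multiplicity $m_\gamma$ in $S_\gamma$. Put $m=\sum m_\gamma$ and $m_*=\max m_\gamma$, and let $\lambda_1^{(K)},\dots,\lambda_m^{(K)}$ be the eigenvalues of $-L_K$ which tend to $\rho$.
\begin{enumerate}
\item[(i)] There are polynomials $\chi_\gamma(\lambda,t)$, determined by the Taylor coefficients of the rates along $\gamma$, such that $\chi_\gamma(\lambda,0)=(\lambda-\rho)^{m_\gamma}$ and, coefficientwise,
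\[
\prod_{i=1}^m\big(\lambda-\lambda_i^{(K)}\big)=\prod_\gamma\chi_\gamma(\lambda,1/K)+O(K^{-k}).
\]
\item[(ii)] One has $\lambda_i^{(K)}=\rho+O(K^{-1/m_*})$.
\item[(iii)] If $m_*=1$, then after relabelling $\lambda_i^{(K)}=\rho+\sum_{0<j<k}a_{ij}K^{-j}+O(K^{-k})$ for some constants $a_{ij}$.
\item[(iv)] For every value of $m_*$, there is a process for which the order in (ii) is attained.
\end{enumerate}
\end{theorem}

For one type the eigenvalues are real and $m_*=1$ always, even when $S$ has multiple points. We obtain the following statement, which contains the main theorems of \cite{CCM23} and \cite{Zhou}.

\begin{corollary}\label{one}
Let $N=1$, $\mathcal J=\{\pm1\}$, $b(0)=0$ and $b>0$ on $(0,\infty)$. Assume (A1), (A2), and that the zeros of $F=b-d$ are simple. Then the eigenvalues $\rho_j^{(K)}$ of the killed process converge to the ordered points $\eta_j$ of
\[
|F'(0)|\,\Z_{>0}\ \cup\bigcup_{F'(p)<0}|F'(p)|\,\Z_+\ \cup\bigcup_{F'(p)>0}F'(p)\,\Z_{>0},
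\]
where $p$ runs over the positive zeros of $F$. If $b,d$ are $C^3$, then $\rho_j^{(K)}=\eta_j+O(1/K)$. If they are $C^\infty$, each $\rho_j^{(K)}$ has a complete asymptotic expansion in powers of $1/K$.
\end{corollary}

The order $1/K$ is attained by the logistic process $b=\lambda x$, $d=x(\mu+x)$ with $\lambda>\mu>0$. We show in Section \ref{sec:ex} that
\begin{equation}\label{logistic}
\rho_j^{(K)}=\lambda-\mu-\frac{3\lambda+\mu}{(\lambda-\mu)K}+O(K^{-2}),\qquad j=1,2 .
\end{equation}

Our estimates are not uniform in $j$. We also do not treat chaotic recurrent sets, for which \cite{DZ} suggests that Pollicott--Ruelle resonances should replace $S_\gamma$.

\subsection{Consequences for relaxation times}

The relaxation time of the killed process is the inverse of its gap $\re(\rho_1^{(K)}-\rho_0^{(K)})$. Theorem \ref{main}(ii) gives its limit.

\begin{corollary}
The gap converges to $\eta_1-\eta_0$. If $\Gamma$ consists of the origin and an attracting interior equilibrium $x_*$, this limit is positive and equals
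\[
\min\big\{|\re\alpha|:\ \alpha\text{ is an eigenvalue of }DF(x_*)\text{ or of }D_s\Psi(q)\big\},
\]
where $\Psi$ and $q$ are taken at the origin. If there is an attracting periodic orbit, the limit is $0$.
\end{corollary}

Consider the example of \cite{CCM19}, where $\beta_{e_i}=\lambda\sum_jx_j$, $\beta_{-e_i}=x_i(\mu+\kappa\sum_jx_j)$ and $N\lambda>\mu$. At both equilibria the $\sigma_j$ are $N\lambda-\mu$ (once) and $N\lambda$ ($N-1$ times), so the gap tends to $N\lambda-\mu$. The eigenvalues of $DF(0)$ are $N\lambda-\mu$ and $-\mu$. Thus for $N\ge2$ the contribution of the origin is no longer given by the linearization of \eqref{ode}.

\subsection{Organization of the paper}

Section \ref{sec:ass} lists the assumptions. Section \ref{sec:proof} derives Theorem \ref{main} from five propositions, which are proved in Sections \ref{sec:weight} to \ref{sec:quasi}. The main point is that, after an exponential change of weight, the real part of the generator is a Dirichlet form plus a potential confining to $\Gamma$. This leads to norm convergence of resolvents, which takes the place of self-adjointness. Theorem \ref{rate} is proved in Section \ref{sec:quasi}.

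\section{Standing assumptions}\label{sec:ass}

Let $\Phi_t$ be the semiflow of \eqref{ode}. An $\varepsilon$-chain is a sequence $x_0,\dots,x_p$ in $\R_+^N$ with $p\ge1$ and $|x_{j+1}-\Phi_1x_j|<\varepsilon$. A point is chain recurrent if for every $\varepsilon>0$ some $\varepsilon$-chain joins it to itself.

\begin{itemize}
\item[(A1)] The set $\mathcal J\subset\{-1,0,1,\dots\}^N\setminus\{0\}$ contains the vectors $-e_i$. The rates are nonnegative on $\R_+^N$ and are restrictions of $C^1$ functions. Moreover $\beta_{-e_i}(x)\ge cx_i$, and $\beta_\ell(x)=0$ whenever $\ell_i=-1$ and $x_i=0$.
\item[(A2)] There are $w\in(0,\infty)^N$ and $R_0>0$ such that, if $w\cdot x\ge R_0$, then $w\cdot F(x)\le-c\beta(x)$ and
\[
\beta_\ell(x-t\ell)\le\beta_\ell(x)+Ct\beta(x)\qquad(0\le t\le1,\ x-t\ell\in\R_+^N).
\]
\item[(A3)] The chain recurrent points form a finite union of equilibria and periodic orbits. The rates are $C^\infty$ near the periodic orbits.
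\item[(A4)] For each $\gamma\in\Gamma$:
(a) if $\ell_Z\ne0$, then $\beta_\ell$ vanishes on the face $x_Z=0$ near $\gamma$;
(b) $\re\alpha_j\ne0$ for all $j$;
(c) some smooth $v:\T\to\R^Z$ satisfies $\dot v+D_s\Psi(\theta,\mathbf 1)v<0$.
\end{itemize}

Condition (A4a) says that absent types do not appear spontaneously. It is empty in the interior and automatic at the origin. Conditions (b) and (c) hold if $\gamma$ is hyperbolic. Indeed, the linearization of \eqref{ode} is block triangular with $Z$-block $D_s\Psi(\theta,\mathbf 1)^{\mathsf T}$, so hyperbolicity allows us to solve $\dot v+D_s\Psi(\theta,\mathbf 1)v=-\mathbf 1$ on $\T$. No transversality or non-resonance condition is needed.

By (A1), $\Sigma$ is positive definite. Also $c_{i\ell}\ge0$, $c_{i,-e_i}>0$, and $c_{i\ell}=0$ if $\ell_j=-1$ for some $j\in Z\setminus\{i\}$. Hence $\Psi_i$ is a polynomial in $s$ whose coefficients, except that of $s_i$, are nonnegative, and $\Psi_i(\theta,0)>0$.

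The hypotheses of \cite{CCM23} and of \cite{Zhou} imply ours. There $b$ and $d(x)/x$ are increasing, $d'(0)>0$, $b/d\to0$, $d'/d$ is bounded at infinity, and the zeros of $F$ are simple. For $N=1$, (A3) follows from the finiteness of the set of zeros.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The conjugated operator and the limit space}

Set
\[
H(x,p)=\sum_\ell\beta_\ell(x)(e^{\ell\cdot p}-1),\qquad
\mathcal R(G)=\dot G+GA+A^{\mathsf T}G+G\Sigma G,
\]
where $G(\theta)$ is a symmetric matrix. Fix a continuous function $W$ on $\R_+^N$, positive off the orbits in $\Gamma$, equal to $|Y|^2+|x_Z|$ near each $\gamma$, and equal to $\beta$ outside a compact set.

\begin{proposition}\label{weight}
There is a $C^1$ function $\varphi$ on $\R_+^N$ such that
\begin{equation}\label{HJ}
-CW(x)\le H(x,\nabla\varphi(x))\le-cW(x).
\end{equation}
Outside a compact set, $\nabla\varphi$ is a fixed positive multiple of $w$. Near each $\gamma$,
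\[
\varphi=\mathrm{const}+\tfrac12Y\cdot B(\theta)Y+x_Z\cdot\log s(\theta),
\]
where $B$ and $s>0$ are smooth on $\T$, $\mathcal R(B)<0$ and $\dot s+\Psi(\theta,s)<0$.
\end{proposition}

With $x=n/K$, define $\LK=-e^{-K\varphi(x)}L_Ke^{K\varphi(x)}$. Explicitly,
\[
\LK u(n)=K\beta(x)u(n)-\sum_\ell a_\ell(n)u(n+\ell),\qquad
a_\ell(n)=K\beta_\ell(x)\,e^{K(\varphi(x+\ell/K)-\varphi(x))},
\]
with $a_\ell(n)=0$ if $n$ or $n+\ell$ lies outside $\Z_+^N$.

\begin{proposition}\label{form}
For large $K$, $\LK$ defines an m-sectorial operator in $\ell^2$ with compact resolvent. Its eigenvalues and algebraic multiplicities are those of $-L_K$. Its adjoint acts by the transposed matrix, and both domains contain $c_{00}$. There is $c_0\ge1$, independent of $K$, such that on the domain of $\LK$
\begin{equation}\label{energy}
\re\langle u,(\LK+c_0)u\rangle\ge\|u\|^2+\frac12\sum_{n,\ell}a_\ell(n)|u(n+\ell)-u(n)|^2+cK\sum_nW(n/K)|u(n)|^2 .
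\end{equation}
The same inequality holds for $\LK^*$.
\end{proposition}

Let $\mathscr X_\gamma=L^2(\T\times\R^r\times\Z_+^Z)$, with Lebesgue and counting measures. Put
\[
\varphi_0=\tfrac12y\cdot By+z\cdot\log s,\qquad \cH_0=-e^{-\varphi_0}L_\gamma e^{\varphi_0}.
\]

\begin{proposition}\label{local}
One has $0<q<s$, and $\mathcal R(G)=0$ has a solution $G<B$ on $\T$. Let
\[
\Omega=e^{\frac12y\cdot(G-B)y}(q/s)^z,
\]
and let $\mathscr D_\gamma$ be the space of functions $\mathsf p\,\Omega$, where $\mathsf p$ is a polynomial in $(y,z)$ with coefficients in $C^\infty(\T)$. Then $\cH_0$ preserves $\mathscr D_\gamma$, and the following hold.
\begin{enumerate}
\item[(a)] For each $\rho\in\mathbb C$ there is an invariant splitting $\mathscr D_\gamma=E_\rho\oplus E'_\rho$, with $\cH_0-\rho$ nilpotent on $E_\rho$ and bijective on $E'_\rho$. The dimension of $E_\rho$ is the multiplicity of $\rho$ in $S_\gamma$.
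\item[(b)] The spaces $E_\rho$ span a dense subspace of $\mathscr X_\gamma$.
\item[(c)] There is a positive $f_\gamma\in\mathscr D_\gamma$ with $\cH_0f_\gamma=\rho_\gamma f_\gamma$.
\end{enumerate}
\end{proposition}

We write $\mathscr X$ and $\mathscr D$ for the direct sums over $\Gamma$, and keep the symbols $\cH_0,E_\rho,E'_\rho$ for the corresponding sums.

We next compare $\ell^2$ with $\mathscr X$, by maps modelled on those of \cite{CCM23}. Put $h=K^{-1/2}$. Let $O_\gamma=\{|Y|<\delta_0,\ |x_Z|<\delta_0\}\subset\R_+^N$. We take $\delta_0$ so small that the sets defined with $2\delta_0$ are disjoint and all the local descriptions above hold on them. A site $n\in KO_\gamma$ has coordinates
\[
(\theta,y,z)=\big(\theta(n_I/K),\,Y(n_I/K)/h,\,n_Z\big).
\]
Its \emph{cell} $C_n$ is the set of $(\theta',y',n_Z)$ with $|hy'|<2\delta_0$ and $\kappa_K(\theta',y')\in n_I+[0,1)^I$, where
\[
\kappa_K(\theta,y)=K\gamma_I(\theta)+\sqrt K\,\Xi(\theta)y .
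\]
The Jacobian of $\kappa_K$ is $\nu_K(1+O(h|y|))$, with $\nu_K=K^{r/2}$ for an equilibrium and $\nu_K=K^{1+r/2}$ for a periodic orbit. The cells are therefore disjoint, of diameter $O(h)$ and of measure comparable to $\nu_K^{-1}$. For bounded $y$ their measure is $\nu_K^{-1}(1+O(h))$.

Define an isometry $Q_K:\ell^2\to\mathscr X$ by $Q_K\delta_n=|C_n|^{-1/2}\mathbf 1_{C_n}$ for $n\in\bigcup KO_\gamma$. The other basis vectors are sent to any orthonormal family orthogonal to these finitely many functions. For $f\in\mathscr D_\gamma$, let $P_Kf(n)=\nu_K^{-1/2}f(\theta,y,z)$ on $KO_\gamma$ and $P_Kf=0$ elsewhere. Finally, let $\tau$ be the reflection $y\mapsto-y$.

\begin{proposition}\label{cons}
For $f\in\mathscr D$ one has $Q_KP_Kf\to f$ and $\|\LK P_Kf-P_K\cH_0f\|\to0$. If the rates are $C^{2k+1}$ near the equilibria, there are operators $\cH_j$, $0<j<2k$, preserving each $\mathscr D_\gamma$, such that $\tau\cH_j\tau=(-1)^j\cH_j$ and
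\begin{equation}\label{expand}
\Big\|\LK P_Kf-\sum_{j<2k}h^jP_K\cH_jf\Big\|=O(h^{2k}).
\end{equation}
\end{proposition}

\begin{proposition}\label{compact}
Let $K\to\infty$ along a sequence. Suppose that $\|u_K\|$, $\|(\LK^*-\lambda_K)u_K\|$ and $|\re\lambda_K|$ are bounded. Then $(Q_K|u_K|)$ is relatively compact in $\mathscr X$. The component of $(Q_Ku_K)$ in $\mathscr X_\gamma$ is relatively compact if $\gamma$ is an equilibrium or if $(\lambda_K)$ is bounded.
\end{proposition}

\subsection{Steps of the proof}

\paragraph{Step 1: the resolvents converge in norm.}
Let $R_K=Q_K(\LK+c_0)^{-1}Q_K^*$. By \eqref{energy}, $\|R_K\|\le1$. Since $-c_0\notin S$, every $g\in\mathscr D$ equals $(\cH_0+c_0)f$ for some $f\in\mathscr D$. Proposition \ref{cons} gives
\[
Q_K^*g=P_Kg+o(1)=(\LK+c_0)P_Kf+o(1),
\]
so $R_Kg\to f$. By density, $R_K$ converges strongly to a bounded operator $R$ which extends $(\cH_0+c_0)^{-1}$. If $(f_K)$ is bounded in $\mathscr X$, Proposition \ref{compact} with $\lambda_K=-c_0$ shows that $(R_K^*f_K)$ is relatively compact. By Lemma \ref{abstract}, $R$ is compact and $\|R_K-R\|\to0$.

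\paragraph{Step 2: proof of (i).}
Let $\rho\ne-c_0$. The Riesz projector of $R$ at $(\rho+c_0)^{-1}$ is the identity on $E_\rho$ and vanishes on all the other $E_{\rho'}$. By Proposition \ref{local}(b), its range is exactly $E_\rho$. Since $Q_K$ is an isometry, $R_K$ and $(\LK+c_0)^{-1}$ have the same nonzero eigenvalues and algebraic multiplicities.

Under norm convergence, compact subsets of the resolvent set eventually remain in it, and the Riesz projectors of isolated eigenvalues converge in norm \cite[Ch.~IV, \S3]{Kato}. This proves (i). It also shows that, if $\Pi_K$ is the Riesz projector of $\LK$ for a small disc around $\rho$, then
\begin{equation}\label{proj}
Q_K\Pi_KQ_K^*\ \text{ converges in norm to a projector onto }E_\rho .
\end{equation}

\paragraph{Step 3: eigenvalues with large imaginary part.}
Let $\rho_*$ be the minimum of $\rho_\gamma$ over the periodic orbits, or $+\infty$ if there is none. Suppose that, along a sequence, eigenvalues $\lambda_K$ of $\LK^*$ satisfy $|\lambda_K|\to\infty$ and $\re\lambda_K\to a\in\R$. We claim that $a\ge\rho_*$.

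Let $u_K$ be normalized eigenvectors. For $f\in\mathscr D$,
\[
|\langle u_K,P_Kf\rangle|=|\lambda_K|^{-1}|\langle u_K,\LK P_Kf\rangle|\to0 .
\]
Thus $Q_Ku_K\to0$ weakly, and by Proposition \ref{compact} its components at the equilibria tend to $0$ in norm. By \eqref{energy}, so does the part of $u_K$ outside $\bigcup KO_\gamma$. Along a subsequence, $Q_K|u_K|$ converges to some $g\ge0$ of norm one, which therefore has a nonzero component at some periodic orbit $\gamma$.

Taking moduli in the eigenvalue equation gives
\[
(K\beta-\re\lambda_K)|u_K(n)|\le\sum_\ell a_\ell(n-\ell)|u_K(n-\ell)| .
\]
Pairing with $P_Kf_\gamma\ge0$ yields $\langle|u_K|,\LK P_Kf_\gamma\rangle\le\re\lambda_K\,\langle|u_K|,P_Kf_\gamma\rangle$. In the limit, $\rho_\gamma\langle g,f_\gamma\rangle\le a\langle g,f_\gamma\rangle$. Since $\langle g,f_\gamma\rangle>0$, the claim follows.

\paragraph{Step 4: proof of (ii).}
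Part (i) gives $\limsup\re\rho_j^{(K)}\le\eta_j$. If $\rho_*$ is finite, infinitely many points of $S$ have real part $\rho_*$, so $\eta_j\le\rho_*$ in all cases. Let $a<\eta_j$. By Step 3, the eigenvalues with real part at most $a$ stay in a bounded set. By (i) there are at most $j$ of them for large $K$. Hence $\re\rho_j^{(K)}>a$ eventually. \qed

\section{Construction of the weight}\label{sec:weight}

We prove Proposition \ref{weight}. The weight is a small multiple of a Lyapunov function with a prescribed form near $\Gamma$, in the spirit of \cite{Meyer}.

\paragraph{Near an orbit.}
Split a solution of $\dot y=Ay$ into its stable and unstable parts $y_s+y_u$, and define a smooth symmetric matrix $B_0$ on $\T$ by
\[
y(\theta)\cdot B_0(\theta)y(\theta)=\int_\theta^\infty|y_s(t)|^2dt-\int_{-\infty}^\theta|y_u(t)|^2dt .
\]
Differentiating gives $\dot B_0+B_0A+A^{\mathsf T}B_0<0$. Let $\phi_\gamma=\frac12Y\cdot B_0Y+v\cdot x_Z$. By (A4a), the flow near $\gamma$ satisfies
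\[
\dot Y=AY+o(|Y|)+O(|x_Z|),\qquad \dot x_Z=D_s\Psi(\theta,\mathbf 1)^{\mathsf T}x_Z+o(|x_Z|),
\]
and $\dot\theta=1+O(|Y|+|x_Z|)$ in the periodic case. Moreover $\ell\cdot\nabla\phi_\gamma=O(|Y|+|x_Z|)$ if $\ell_Z=0$, and $\beta_\ell=O(|x_Z|)$ otherwise. Using (A4c) and $x_Z\ge0$, we see that $\phi=\phi_\gamma$ satisfies
\begin{equation}\label{lyap}
-CW\le F\cdot\nabla\phi\le-cW,\qquad \sum_\ell\beta_\ell\,(\ell\cdot\nabla\phi)^2\le CW
\end{equation}
near $\gamma$. Let $\phi_1$ be a smooth function equal to $\phi_\gamma$ near each $\gamma$.

\paragraph{Away from the orbits.}
We use an argument of Conley \cite{Conley}. The compact set $\mathcal C=\{x\ge0:w\cdot x\le R_0+2\}$ is forward invariant, and the orbits in $\Gamma$ lie in $\{w\cdot x<R_0\}$. Let $x_0\in\mathcal C$ be outside these orbits. Choose $\varepsilon$ such that no $\varepsilon$-chain joins $x_0$ to itself.

Let $\mathcal U$ be the set of endpoints of $\varepsilon$-chains in $\mathcal C$ starting at $x_0$. It is open in $\mathcal C$, omits $x_0$, and contains the closure $\mathcal V$ of $\Phi_1(\mathcal U\cup\{x_0\})$. Take a smooth $g$ with values in $[0,1]$, equal to $0$ near $\mathcal V$ and to $1$ near $\mathcal C\setminus\mathcal U$. The $C^1$ function $\psi_{x_0}=\int_0^1g\circ\Phi_t\,dt$ satisfies
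\[
F\cdot\nabla\psi_{x_0}=g\circ\Phi_1-g\le0\ \text{ on }\mathcal C,\qquad F\cdot\nabla\psi_{x_0}(x_0)=-1 .
\]
On a periodic orbit $\Phi_1$ is a rotation, so any two of its points are joined by an $\varepsilon$-chain. Thus each $\gamma\in\Gamma$ either misses $\mathcal U$, or lies in $\mathcal U$ and hence in $\mathcal V$. In both cases $g$, and therefore $\psi_{x_0}$, is constant near $\gamma$.

The set where $\phi_1$ may fail to satisfy \eqref{lyap} in $\mathcal C$ is contained in a compact set disjoint from the orbits. Adding to $\phi_1$ a large multiple of a finite sum of functions $\psi_{x_0}$ therefore gives a function $\phi_2$ which satisfies \eqref{lyap} on $\mathcal C$ and equals $\phi_\gamma+\mathrm{const}$ near each $\gamma$.

\paragraph{At infinity.}
Let $\chi_1,\chi_2$ be smooth functions on $\R$. We take $\chi_1=1$ on $(-\infty,R_0+1]$ and $\chi_1=0$ near $[R_0+2,\infty)$. We take $\chi_2$ nondecreasing, zero on $(-\infty,R_0]$, and of slope one on $[R_0+1,\infty)$. By (A2),
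\[
\phi=\chi_1(w\cdot x)\,\phi_2+M\chi_2(w\cdot x)
\]
satisfies \eqref{lyap} on all of $\R_+^N$ if $M$ is large. Its gradient is bounded, so $H(x,\epsilon\nabla\phi)=\epsilon F\cdot\nabla\phi+O(\epsilon^2W)$. Hence $\varphi=\epsilon\phi$ satisfies \eqref{HJ} for small $\epsilon>0$. The matrix $B=\epsilon B_0$ and the vector $s=e^{\epsilon v}$ satisfy the two strict inequalities for small $\epsilon$, because their first order terms in $\epsilon$ do. \qed

\section{Dirichlet form and compactness}

\subsection{Proof of Proposition \ref{form}}\label{sec:form}

For $u\in c_{00}$, expanding the squares gives
\[
\re\langle u,\LK u\rangle=\frac12\sum_{n,\ell}a_\ell(n)|u(n+\ell)-u(n)|^2+\sum_nV(n)|u(n)|^2,
\]
where $V(n)=K\beta(x)-\frac12\sum_\ell\big(a_\ell(n)+a_\ell(n-\ell)\big)$. Both $a_\ell(n)$ and $a_\ell(n-\ell)$ are at most $K\beta_\ell(x)e^{\ell\cdot\nabla\varphi(x)}$ plus an error. This error is $O(1)$ near $\Gamma$, where $\varphi$ is smooth. It is $o(K)$ on compact sets, because $\varphi$ is $C^1$. It is $O(\beta(x))$ at infinity, by (A2). By \eqref{HJ}, for large $K$,
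\[
V(n)\ge-KH(x,\nabla\varphi)-C-o(K)W(x)\ge cKW(x)-C .
\]
This is \eqref{energy} on $c_{00}$.

Fix $K$, and let $\mathscr V$ be the space with norm $\big(\sum_n(1+\beta(n/K))|u(n)|^2\big)^{1/2}$. It contains $c_{00}$ densely, and it embeds compactly in $\ell^2$ since $\beta\to\infty$. As $a_\ell(n)+a_\ell(n-\ell)\le C_K(1+\beta(n/K))$, the form of $\LK+c_0$ is bounded on $\mathscr V$. It is coercive by \eqref{energy}. It therefore defines an m-sectorial operator with compact resolvent, whose adjoint comes from the adjoint form \cite[Ch.~VI]{Kato}. Inequality \eqref{energy} extends to both domains.

For real $\lambda\ge c_0$, coercivity implies that the inverses of the compressions of $\LK+\lambda$ to finite sets increasing to $\Z_+^N$ converge strongly to $(\LK+\lambda)^{-1}$ (Galerkin approximation). Up to conjugation, these inverses are the Green functions of the process killed on leaving the finite sets, and they increase to $g_K$. Hence
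\[
(\LK+\lambda)^{-1}(n,n')=e^{-K\varphi(n/K)}\,g_K(\lambda;n,n')\,e^{K\varphi(n'/K)} .
\]
This continues $g_K$ meromorphically and identifies its residues with conjugates of the Riesz projectors. \qed

\medskip
If the origin is absorbing, the resolvent preserves the hyperplane $u(0)=0$ and acts by $1/\lambda$ on the quotient. Killing therefore removes exactly one zero eigenvalue. The Galerkin argument also applies to the self-adjoint operator of \cite{CCM23}, which has $c_{00}$ as a core. Its resolvent is thus the Green function of the killed process.

\subsection{Proof of Proposition \ref{compact}}

Write $u=u_K$. For $i\in I$ we have $a_{-e_i}\ge cK$ on $KO_\gamma$. So \eqref{energy} gives
\begin{equation}\label{two}
\sum_nKW(n/K)|u(n)|^2\le C,\qquad\sum_{i\in I}\sum_{n\in KO_\gamma}|u(n-e_i)-u(n)|^2\le\frac CK .
\end{equation}

\paragraph{Localization.}
By the first bound, the part of $u$ outside $\bigcup KO_\gamma$ tends to $0$, and its image under $Q_K$ can be discarded. The part where $|y|^2+|z|>R$ has squared norm at most $C/R$. It is thus enough to fix $\gamma$, $z$ and $R$ and to prove compactness in $L^2(\mathcal B)$, where $\mathcal B=\T\times\{|y|<R\}$. This is trivial if $I=\emptyset$.

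Otherwise, let $\bar u(\xi)=u(\lfloor\xi\rfloor,z)$ for $\xi\in\R_+^I$, extended by zero. On $\mathcal B$,
\[
Q_Ku=(1+O(h))\,\nu_K^{1/2}\,\bar u\circ\kappa_K,\qquad Q_K|u|=|Q_Ku| .
\]
The map $f\mapsto\nu_K^{1/2}f\circ\kappa_K$ is uniformly bounded from $L^2(\kappa_K(\mathcal B))$ to $L^2(\mathcal B)$.

\paragraph{Smoothing.}
For $0<\delta<1$, let $u^\delta$ be the convolution of $\bar u$ with a smooth compactly supported mollifier at scale $\delta\sqrt K$. Let $g_K=\nu_K^{1/2}u^\delta\circ\kappa_K$. Telescoping along lattice paths and using \eqref{two}, we get
\[
\|\bar u(\cdot+a)-\bar u\|_{L^2(\kappa_K(\mathcal B))}\le Ch(|a|+1)\qquad\text{for }|a|\le\sqrt K .
\]
Hence $\|g_K-Q_Ku\|_{L^2(\mathcal B)}\le C(\delta+h)$. By Rellich's theorem, it suffices to bound $g_K$, respectively $|g_K|$, in $H^1(\mathcal B)$ for each fixed $\delta$. From now on constants may depend on $\delta$.

Since $\|u^\delta\|_{L^2}+\sqrt K\|\nabla u^\delta\|_{L^2}\le C$, both $g_K$ and $\nabla_yg_K$ are bounded in $L^2(\mathcal B)$. This settles the case of an equilibrium.

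\paragraph{The direction of a periodic orbit.}
Here $\partial_\theta\kappa_K=K\dot\gamma_I+O(\sqrt K)$, so we must control $K\dot\gamma_I\cdot\nabla u^\delta$. The Dirichlet form is too weak for this, and we use the equation. Write
\[
u^\delta(\xi)=\sum_nu(n)\zeta_\xi(n),\qquad \zeta_\xi(n)=\zeta(\xi-n_I)\mathbf 1_{\{n_Z=z\}},
\]
where $\zeta$ is supported in a ball of radius $C\sqrt K$ and $|\nabla^j\zeta|\le Ch^{|I|+j}$ for $j\le2$.

Let $\xi=\kappa_K(\theta,y)$ with $(\theta,y)\in\mathcal B$. Both $\zeta_\xi$ and $\LK\zeta_\xi$ are supported in
\[
\mathcal N_\xi=\{n:\ |n_I-\xi|\le C\sqrt K,\ |n_Z|\le C\}.
\]
On this set $K\beta-\sum_\ell a_\ell=-KH(x,\nabla\varphi)+O(1)=O(1)$, by \eqref{HJ}. Also $a_\ell=O(1)$ if $\ell_Z\ne0$, and $a_\ell=K\beta_\ell(\gamma(\theta))+O(\sqrt K)$ if $\ell_Z=0$. Taylor's formula gives
\[
\LK\zeta_\xi(n)=K\dot\gamma_I(\theta)\cdot\nabla\zeta(\xi-n_I)\,\mathbf 1_{\{n_Z=z\}}+O(h^{|I|}).
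\]
Multiply by $u(n)$, sum, and transpose $\LK$. With $u'=(\LK^*-\lambda_K)u$ we obtain
\[
K\dot\gamma_I(\theta)\cdot\nabla u^\delta(\xi)=\lambda_Ku^\delta(\xi)+O\Big(h^{|I|}\sum_{n\in\mathcal N_\xi}\big(|u(n)|+|u'(n)|\big)\Big).
\]
By Cauchy--Schwarz, the square of the remainder is at most $Ch^{|I|}\sum_{\mathcal N_\xi}(|u|^2+|u'|^2)$, whose integral in $\xi$ is bounded. Thus $\partial_\theta g_K=\lambda_Kg_K+r_K$, with $r_K$ bounded in $L^2(\mathcal B)$.

If $\lambda_K$ is bounded, then $g_K$ is bounded in $H^1(\mathcal B)$. In any case $\big|\partial_\theta|g_K|\big|\le|\re\lambda_K||g_K|+|r_K|$ almost everywhere, so $|g_K|$ is bounded in $H^1(\mathcal B)$. \qed

\section{Spectral theory of $\cH_0$}

We prove Proposition \ref{local}. We conjugate $L_\gamma$ to an operator that preserves polynomials of bounded degree, and read its spectrum from a triangular form, as is classical for Ornstein--Uhlenbeck operators \cite{MPP}.

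\paragraph{The extinction probability.}
Solved backward in time, $\dot q+\Psi(\theta,q)=0$ is a cooperative system on $\R_+^Z$. It has the strict subsolution $0$ and the strict supersolution $s$. Its solution on $(-\infty,t]$ with value $0$ at time $t$ thus lies between $0$ and $s$ and increases with $t$. The limit as $t\to\infty$ is a solution on $\T$, and by comparison it is the smallest nonnegative one, namely $q$.

If $q_i=s_i$ at some $\theta$, then $\dot q_i=\dot s_i$ and $\Psi_i(q)\le\Psi_i(s)$ there, which contradicts $\dot s_i+\Psi_i(s)<0$. So $q<s$, and likewise $q>0$.

The nonlinear coefficients of $\Psi$ are nonnegative, so the positive vector $\xi_0=s-q$ satisfies
\[
\dot\xi_0+D_s\Psi(q)\xi_0\le\dot\xi_0+\Psi(s)-\Psi(q)\le-c\,\xi_0 .
\]
By comparison with multiples of $e^{c\theta}\xi_0$, all solutions of \eqref{lin} decay exponentially backward in time. Its exponents therefore have positive real parts.

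\paragraph{The Riccati equation.}
For symmetric $G_1,G_2$, put $\Delta=G_1-G_2$ and $A'=A+\frac12\Sigma(G_1+G_2)$. Then
\[
\mathcal R(G_1)-\mathcal R(G_2)=\dot\Delta+\Delta A'+A'^{\mathsf T}\Delta .
\]
If this is nonpositive, $y\cdot\Delta y$ is nonincreasing along $\dot y=A'y$, so the inequality $G_1\ge G_2$ propagates backward in time. Since $\Sigma>0$, for large $M$ we have $\mathcal R(-M\,\mathrm{Id})>0$ and $-M\,\mathrm{Id}<B$. The monotone construction used for $q$ then gives a solution $G\le B$ of $\mathcal R(G)=0$ on $\T$.

Now let $\Delta=B-G$ and $\tilde A=A+\Sigma G$. Then
\[
\dot\Delta+\Delta\tilde A+\tilde A^{\mathsf T}\Delta=\mathcal R(B)-\Delta\Sigma\Delta<0 .
\]
The nonnegative quantity $y\cdot\Delta y$ strictly decreases along nonzero solutions of $\dot y=\tilde Ay$. Hence $\Delta>0$, and this system is exponentially stable.

If $\dot y=\tilde Ay$, then $(y,p)=(y,Gy)$ solves $\dot y=Ay+\Sigma p$, $\dot p=-A^{\mathsf T}p$. This triangular system has the $2r$ exponents $\pm\alpha_j$, and the graph of $G$ must be its $r$-dimensional stable space. So the exponents of $\tilde A$ are $-\sigma_1,\dots,-\sigma_r$. By Liouville's formula, the mean over $\T$ of $\frac12\tr(\Sigma G)=\frac12(\tr\tilde A-\tr A)$ is $-\rho_\gamma$.

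\paragraph{Triangular form.}
The equations for $G$ and $q$ give $\Omega^{-1}\cH_0\Omega=-\partial_\theta+\mathcal M(\theta)$, where
\[
-\mathcal M\mathsf p=\tfrac12\tr(\Sigma G)\,\mathsf p+\tilde Ay\cdot\nabla_y\mathsf p+\tfrac12\tr(\Sigma\nabla_y^2\mathsf p)
+\sum_{i,\ell}c_{i\ell}\,q^{\ell_Z}z_i\big(\mathsf p(z+\ell_Z)-\mathsf p(z)\big).
\]
Taking $\mathsf p=\exp\big(-\int_0^\theta(\frac12\tr(\Sigma G)+\rho_\gamma)\big)$ proves (c).

The operator $\mathcal M$ preserves the space $\mathscr P_D$ of polynomials of degree at most $D$. On the quotients $\mathscr P_D/\mathscr P_{D-1}$ it acts as the scalar $-\frac12\tr(\Sigma G)$ plus a derivation $\mathcal M_1$. For a linear form $\mathsf p=p\cdot y+\sum_i\xi_iz_i/q_i$, the equation $\partial_\theta\mathsf p=\mathcal M_1\mathsf p$ consists of $\dot p=-\tilde A^{\mathsf T}p$ and \eqref{lin}. To see the latter, use $\dot q=-\Psi(q)$ and
\[
\partial_{s_j}\Psi_i(q)=\delta_{ij}\frac{\Psi_i(q)}{q_i}+\frac{q_i}{q_j}\sum_\ell c_{i\ell}\,q^{\ell_Z}\ell_j .
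\]
So the exponents in degree one are the $\sigma_j$. The evolution generated by $\mathcal M_1$ in degree $D$ is the $D$-th symmetric power of that in degree one. Consequently the exponents of $\partial_\theta\mathsf p=\mathcal M\mathsf p$ on $\mathscr P_D$ are the numbers $\rho_\gamma+\sum k_j\sigma_j$ with $\sum k_j\le D$.

By Floquet's theorem, a smooth periodic complex change of basis turns $-\partial_\theta+\mathcal M$ on $C^\infty(\T,\mathscr P_D)$ into $-\partial_\theta+\bar{\mathcal M}$. Here $\bar{\mathcal M}$ is a constant matrix with these exponents as eigenvalues, modulo $\mathrm i\omega$. On the Fourier mode $e^{-\mathrm ik_0\omega\theta}$ the operator acts as $\bar{\mathcal M}+\mathrm ik_0\omega$. For an equilibrium there is only the constant mode.

It follows that $C^\infty(\T,\mathscr P_D)$ is the direct sum of the kernel and the range of $(-\partial_\theta+\mathcal M-\rho)^{m_\gamma}$, where $m_\gamma$ is the multiplicity of $\rho$ in $S_\gamma$. The operator $-\partial_\theta+\mathcal M-\rho$ is bijective on this range, and the kernel has dimension $m_\gamma$ for large $D$. Taking the union over $D$ proves (a).

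The Fourier modes span a dense subspace of $L^2(\T,\mathscr P_D)$. Also, for each $\theta$ the measure with density $\Omega^2$ in $(y,z)$ has an exponential moment, so polynomials are dense in its $L^2$ space. A function orthogonal to all the $E_\rho$ therefore vanishes for almost every $\theta$. This proves (b). \qed

\section{Quasi-eigenvectors and proof of Theorem \ref{rate}}\label{sec:quasi}

\subsection{Proof of Proposition \ref{cons}}

Elements of $\mathscr D_\gamma$ are continuous and bounded by $Ce^{-c(|y|^2+|z|)}$. The convergence $Q_KP_Kf\to f$ follows from the properties of the cells and dominated convergence.

At sites within a bounded distance of the relative boundary of $KO_\gamma$ in $\R_+^N$, we have $|y|^2+|z|\ge cK$. These sites contribute $O(e^{-cK})$ to the norms to be estimated. At the other sites of $KO_\gamma$, write $f=e^{-\varphi_0}g$ with $g=\mathsf p\,e^{y\cdot Gy/2}q^z$. Since $K\varphi=\mathrm{const}+\varphi_0$, we have $\nu_K^{1/2}\LK P_Kf=-e^{-\varphi_0}\mathcal G_hg$, where
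\[
\mathcal G_hg=h^{-2}\sum_\ell\beta_\ell(x)\big[g(\theta+\Delta_\ell\theta,\,y+\Delta_\ell y,\,z+\ell_Z)-g(\theta,y,z)\big].
\]
Here $x=(\gamma_I(\theta)+h\Xi(\theta)y,\,h^2z)$, and
\[
\Delta_\ell\theta=\theta(x_I+h^2\ell_I)-\theta(x_I),\qquad
\Delta_\ell y=h^{-1}\big(Y(x_I+h^2\ell_I)-Y(x_I)\big).
\]

Call a function \emph{tame} if it is bounded on $KO_\gamma$ by a fixed polynomial in $(|y|,|z|)$ times $e^{y\cdot Gy/2}q^z$. After multiplication by $\nu_K^{-1/2}e^{-\varphi_0}$, a tame function has bounded $\ell^2$ norm. This norm tends to $0$ if the function also tends to $0$ locally uniformly. The brackets above are smooth in $h$, and their derivatives are tame, because $h|y|$ and $h^2|z|$ are bounded.

If $\ell_Z\ne0$, then by (A4a)
\begin{equation}\label{absent}
h^{-2}\beta_\ell(x)=\sum_{i\in Z}z_i\int_0^1\partial_i\beta_\ell(x_I,tx_Z)\,dt .
\end{equation}
These terms are tame and converge to the branching part of \eqref{Lgamma}.

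For the other terms, put $F^0=\sum_{\ell_Z=0}\ell_I\beta_\ell$, so that $F^0(x)=F_I(x_I,0)+O(h^2|z|)$. Up to $h$ times a tame function, their sum is
\[
(F^0\cdot\nabla\theta)\,\partial_\theta g+h^{-1}(DY\,F^0)\cdot\nabla_yg+\tfrac12\tr(\Sigma\nabla_y^2g).
\]
Since $DY\,F^0=hAy+o(h|y|)+O(h^2|z|)$, this is tame and converges to the rest of \eqref{Lgamma}. This proves the first statement.

Suppose now that the rates are $C^{2k+1}$. Expand $\beta_\ell$ at $\gamma(\theta)$ to order $2k$ when $\ell_Z=0$, expand the integrand in \eqref{absent} to order $2k-1$, and expand the brackets to order $2k+1$ in $h$. The bracket is $O(h)$ when $\ell_Z=0$, so the total remainder is $h^{2k}$ times a tame function.

The coefficient of $h^j$ is built from derivatives in $(\theta,y)$, shifts in $z$, and multiplication by polynomials with coefficients smooth in $\theta$. Since $q>0$, these operations preserve the form of $g$. Conjugating by $e^{\varphi_0}$ and changing sign defines $\cH_j$ on $\mathscr D_\gamma$ and proves \eqref{expand}. The parity relation follows from $\tau\mathcal G_h\tau=\mathcal G_{-h}$. \qed

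\subsection{Proof of (i), (ii) and (iii)}

Let $E=E_\rho$ and $E'=E'_\rho$, and let $\Pi$ be the projection of $\mathscr D$ onto $E$ along $E'$. Let $U_0$ be the inclusion of $E$ and $\Lambda_0=\cH_0|_E$. For $0<j<2k$ we look for $U_j:E\to E'$ and $\Lambda_j:E\to E$ such that
\begin{equation}\label{rec}
\sum_{i=0}^j\cH_iU_{j-i}=\sum_{i=0}^jU_{j-i}\Lambda_i .
\end{equation}
This reads $\cH_0U_j-U_j\Lambda_0-\Lambda_j=T_j$, where $T_j$ involves only earlier terms. Projecting gives $\Lambda_j=-\Pi T_j$ and
\[
(\cH_0-\rho)U_j-U_j(\Lambda_0-\rho)=(1-\Pi)T_j .
\]
On linear maps from $E$ to $E'$, the left side is a bijection minus a nilpotent map commuting with it. So there is a unique solution.

All these maps respect the direct sum over $\Gamma$. The reflection $\tau$ commutes with $\cH_0$, and uniqueness gives $\tau\Lambda_j\tau=(-1)^j\Lambda_j$. Write
\[
\Lambda(h)=\sum_{j<2k}h^j\Lambda_j=\bigoplus_\gamma\Lambda^\gamma(h).
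\]
Then $\Lambda^\gamma(-h)$ is similar to $\Lambda^\gamma(h)$. Hence $\det(\lambda-\Lambda^\gamma(h))=\chi_\gamma(\lambda,h^2)$ for a polynomial $\chi_\gamma$ with $\chi_\gamma(\lambda,0)=(\lambda-\rho)^{m_\gamma}$.

Let $J_K=\Pi_KP_K\sum_{j<2k}h^jU_j$. The projectors $\Pi_K$ are uniformly bounded by \eqref{proj}, so \eqref{expand} and \eqref{rec} give
\[
\LK J_K=J_K\Lambda(h)+O(h^{2k}).
\]
By \eqref{proj} and Proposition \ref{cons}, $Q_KJ_K\to U_0$. As $\Pi_K$ has rank $\dim E$, the map $J_K$ is an isomorphism from $E$ onto the range of $\Pi_K$, with uniformly bounded inverse. The $\lambda_i^{(K)}$ are therefore the eigenvalues of a matrix
\begin{equation}\label{eff}
\Lambda(h)+O(h^{2k}).
\end{equation}
Taking determinants proves (i). If $m_*=1$, then $\Lambda(h)$ is diagonal and even in $h$, and Gershgorin's theorem proves (iii).

For (ii), suppose that $Mh^2\le|\lambda-\rho|^{m_*}\le1$ with $M$ large. Then $|\chi_\gamma(\lambda,h^2)|\ge\frac12|\lambda-\rho|^{m_*}$ for each $\gamma$. Cramer's rule, applied to each block, gives $\|(\lambda-\Lambda(h))^{-1}\|\le C/(Mh^2)$. For $M$ large enough, $\lambda$ is then not an eigenvalue of \eqref{eff}. \qed

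\subsection{Optimality}\label{sec:ex}

In both examples we omit the conjugation by $e^{\varphi_0}$, which does not affect the $\Lambda_j$.

\paragraph{Proof of (iv).}
Take $N=m$ and
\[
\beta_{-e_i}=x_i,\qquad\beta_{e_i}=\tfrac12(1+x_{i+1})\quad(i<m),\qquad\beta_{e_m}=1+\tfrac14\sin^3(x_1-1).
\]
With $u=x-\mathbf 1$ we have $u\cdot F\le-\frac14|u|^2$. The assumptions hold with $\Gamma=\{\mathbf 1\}$, $G=0$ and all $\sigma_j=1$. The point $\rho=1$ has $m_*=m$, and $E$ is the space of linear forms in $y$. Since $\mathcal G_hy_i=h^{-1}F_i(\mathbf 1+hy)$, we find, with $y_{m+1}=0$,
\[
\Lambda_0y_i=y_i-\tfrac12y_{i+1},\qquad U_1=0,\qquad\Lambda_1=0,\qquad\Lambda_2y_i=-\tfrac14\delta_{im}\,\Pi(y_1^3).
\]

Consider the invariant Gaussian law of $L_\gamma$. The adjoint of $L_\gamma$ for this law is again an Ornstein--Uhlenbeck generator, so both operators preserve every $\mathscr P_D$. Thus $L_\gamma$ preserves the orthogonal decomposition by degree, and $\Pi$ is the orthogonal projection onto linear forms. Hence $\Pi(y_1^3)=3\varsigma y_1$, where $\varsigma>0$ is the variance of $y_1$. Part (i) with $k=2$ and $\lambda=1$ now gives
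\[
\prod_{i=1}^m\big|1-\lambda_i^{(K)}\big|=\frac{3\varsigma}{2^{m+1}K}+O(K^{-2}).
\]
So $\max_i|\lambda_i^{(K)}-1|\ge cK^{-1/m}$. \qed

\paragraph{Proof of \eqref{logistic}.}
The point $\rho=\lambda-\mu$ is simple in the local spectra of both $0$ and $x_*=\rho$. By (iii), it suffices to compute $\Lambda_2$ at each of them.

At the origin $q=\mu/\lambda$, and the eigenfunction is $g(z)=zq^z$. We have $\cH_1=0$ and $\cH_2g=z^2(g(z)-g(z-1))$. Equation \eqref{rec} reads $(\cH_0-\rho)U_2g+\cH_2g=\Lambda_2g$, and it forces $U_2g(0)=0$. One checks that $\sum_z(\cH_0-\rho)f=0$ for exponentially decaying $f$ with $f(0)=0$. Summing over $z$ therefore gives
\[
\Lambda_2=-\frac{\sum_z(2z+1)zq^z}{\sum_zzq^z}=-\frac{3+q}{1-q}=-\frac{3\lambda+\mu}{\lambda-\mu}.
\]

At $x_*$, let $u=x-\rho$ and $f=u-u^2/\rho+u^3/\rho^2+2\lambda/(\rho K)$. We have $F=-\rho u-u^2$ and $b+d=2\lambda\rho+(2\lambda+\rho)u+u^2$, so that
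\[
L_Kf=Ff'+\frac{b+d}{2K}f''+\frac{F}{6K^2}f'''=-\Big(\rho-\frac{3\lambda+\mu}{\rho K}\Big)f+O(u^4+K^{-2}).
\]
With $u=hy$, the function $f/h$ solves \eqref{rec} for $j\le2$, up to a scalar normalization which does not change the $\Lambda_j$. This gives the same value of $\Lambda_2$. \qed

\appendix
\section{From strong convergence to norm convergence}

The following lemma is a variant of a standard fact on collectively compact operators \cite{Anselone}.

\begin{lemma}\label{abstract}
Let $(R_K)$ be a sequence of bounded operators on a Hilbert space which converges strongly to $R$. Assume that $(R_K^*f_K)$ is relatively compact for every bounded sequence $(f_K)$. Then $R$ is compact and $\|R_K-R\|\to0$.
\end{lemma}

\begin{proof}
If $f_K\to f$ weakly along a subsequence, then $\langle R_K^*f_K,g\rangle=\langle f_K,R_Kg\rangle\to\langle R^*f,g\rangle$ for all $g$. By relative compactness,
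\begin{equation}\label{ws}
R_K^*f_K\to R^*f\quad\text{in norm.}
\end{equation}
In particular $R_K^*\to R^*$ strongly. Given $f_j\to0$ weakly, choose increasing $K_j$ with $\|(R_{K_j}^*-R^*)f_j\|\le1/j$. Then \eqref{ws} gives $R^*f_j\to0$, so $R^*$ and $R$ are compact.

Finally, any sequence of unit vectors $f_K$ has weakly convergent subsequences. Along each of them $(R_K^*-R^*)f_K\to0$, by \eqref{ws} and the compactness of $R^*$. Hence $\|R_K^*-R^*\|\to0$.
\end{proof}

\end{document}
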